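# A SHORT PROOF OF THE CENTRAL LIMIT THEOREM FOR SPHERICAL NEEDLETS

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of the high-frequency central limit theorem of Baldi, Kerkyacharian, Marinucci and Picard for polynomial functionals of needlet coefficients. The argument uses no localization estimate, no diagram formula and no fourth moment theorem. The mean value property of harmonic functions shows that the correlation matrix of the coefficients has bounded operator norm. One integration by parts and the Gaussian Poincaré inequality then give asymptotic normality. No smoothness of the angular power spectrum is required, and the covariance matrices of the statistics need only be invertible. The functional central limit theorem follows.

**1. Introduction.** A map of the Cosmic Microwave Background is a single realization of a random field on the sphere $\mathbb S^2$. Inference from such data therefore rests on limit theorems in which the resolution grows. The needlets of Narcowich, Petrushev and Ward (2006) are a standard tool for this purpose. Baldi, Kerkyacharian, Marinucci and Picard (2009a), hereafter BKMP, proved in their Theorem 5 that polynomial statistics of the needlet coefficients of a Gaussian isotropic field are jointly asymptotically normal. This result justifies tests based on the empirical variance, skewness and kurtosis of the coefficients.

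The original proof has three stages. The localization theorem for needlet kernels gives a pointwise decay of the correlations. A packing argument shows that they are summable. A graph reduction in the diagram formula then bounds the cumulants of all orders. The shortest later proof that we know keeps the first two stages, and uses the fourth moment theorem of Nualart and Peccati (2005) to restrict the third to cumulants of order four [see Baldi et al. (2009b), Theorem 11(c)]. Cammarota and Marinucci (2015) follow a similar route to obtain rates for integrals over the sphere. Cubature-weighted sums of squares are a special case, since they reduce to sums of independent variables [see, e.g., Geller and Marinucci (2010)].

In this paper we dispense with all three stages. Our observation is that decay of correlations is not needed. It is enough that the correlation matrix has bounded operator norm, and this holds because the nodes are separated and the variance is spread over a whole band of frequencies. The resulting theorem is more general than that of BKMP: it covers spectra for which distant coefficients remain correlated.

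The individual devices are known. Normal approximation through the Poincaré inequality, with bounds involving the operator norm of the covariance, is due to Chatterjee (2009). The shift $H_q\mapsto H_{q-1}$, which makes the computation explicit, is used for stationary sequences by Nualart and Zhou (2021). The differential equation for the characteristic function goes back to Tikhomirov (1980) [see also Nualart and Ortiz-Latorre (2008)]. The sampling bound in Lemma 1 is a Plancherel–Pólya inequality; for such inequalities and the method of harmonic extension, see Marzo (2007) and Ortega-Cerdà and Pridhnani (2013). We prove what we need directly and invoke no result from these papers. Besides textbook facts on spherical harmonics and Gaussian variables, the proof of the central limit theorem quotes only the classical formula for a product of two Legendre polynomials.

Section 2 fixes the setting, and Section 3 gives two bounds on the correlation matrix. The central limit theorem is proved in Section 4 and its functional version in Section 5.

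**2. Needlet coefficients of isotropic fields.**

2.1. *Needlets.* Let $(Y_{lm})_{l\ge0,\,|m|\le l}$ be a real orthonormal basis of spherical harmonics. Thus $Y_{lm}$ is the restriction to $\mathbb S^2$ of a harmonic polynomial on $\mathbb R^3$, homogeneous of degree $l$. With $P_l$ the Legendre polynomial normalized by $P_l(1)=1$, the addition formula reads

$$\sum_{m=-l}^lY_{lm}(x)Y_{lm}(y)=\frac{2l+1}{4\pi}P_l(\langle x,y\rangle).\tag{1}$$

Fix $B>1$. The needlets of level $j$ are

$$\psi_{j,k}(x)=\sqrt{\lambda_{j,k}}\sum_{l,m}b\Big(\frac l{B^j}\Big)Y_{lm}(\xi_{j,k})Y_{lm}(x),\qquad k=1,\dots,N_j^2,$$

where $b$ is a Littlewood–Paley window and the $\xi_{j,k}\in\mathbb S^2$ are cubature nodes with weights $\lambda_{j,k}>0$. Of the window we use only that $b^2$ is continuous, vanishes outside $(1/B,B)$ and satisfies $b^2(1)=1$.

As in BKMP (see the proof of their Lemma 6), the nodes form a maximal separated set with spacing of order $B^{-j}$. Of this we use only that, for some fixed $\varepsilon\in(0,1)$,

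$$N_j\to\infty\qquad\text{and}\qquad|\xi_{j,k}-\xi_{j,k'}|\ge2\varepsilon B^{-j}\quad\text{for }k\ne k'.\tag{2}$$

Here $|\cdot|$ is the Euclidean norm. The operator norm of a matrix is denoted by $\|\cdot\|$.

2.2. *The random coefficients.* We make two assumptions on the field $T$.

ASSUMPTION 1. *The field $T$ on $\mathbb S^2$ is Gaussian, centered, isotropic and mean square continuous.*

The variables $a_{lm}=\int_{\mathbb S^2}T(x)Y_{lm}(x)\,dx$ are then independent with law $N(0,C_l)$, where $(C_l)$ is the angular power spectrum.

ASSUMPTION 2. *For some $\alpha>2$ and $c_1,c_2>0$, we have $c_1l^{-\alpha}\le C_l\le c_2l^{-\alpha}$ for all $l\ge1$.*

This is Assumption 2 of BKMP without its differentiability conditions. The needlet coefficients and their normalized versions are

$$\beta_{j,k}=\int_{\mathbb S^2}T\psi_{j,k}\,dx=\sqrt{\lambda_{j,k}}\sum_{l,m}b\Big(\frac l{B^j}\Big)a_{lm}Y_{lm}(\xi_{j,k}),\qquad\widehat\beta_{j,k}=\frac{\beta_{j,k}}{\sqrt{\mathrm E\beta_{j,k}^2}}.\tag{3}$$

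From now on $j$ is large, and we abbreviate

$$L=B^j,\qquad n=N_j^2,\qquad\xi_k=\xi_{j,k},\qquad X_k=\widehat\beta_{j,k}.$$

The letters $c$ and $K$ denote positive constants that do not depend on $j$ and may change at each occurrence. By (1) and (3), the Gaussian vector $X$ has covariance matrix $R$ given by

$$R_{kk'}=\rho(\langle\xi_k,\xi_{k'}\rangle),\qquad\rho=\sum_{l<BL}p_lP_l,\qquad p_l=\frac{(2l+1)\,b^2(l/L)\,C_l}{\sum_{l'}(2l'+1)\,b^2(l'/L)\,C_{l'}}.$$

Choose $\delta\in(0,1]$ such that $b^2\ge1/2$ on $[1,1+\delta]$, and let $I$ be the set of integers in $[L,(1+\delta)L]$. Then $\#I\ge\max(2,cL)$. By Assumption 2, the denominator of $p_l$ lies between $cL^{2-\alpha}$ and $KL^{2-\alpha}$. Hence

$$0\le\frac{p_l}{2l+1}\le\frac K{L^2}\quad\text{for all }l,\qquad\qquad p_l\ge\frac cL\quad\text{for }l\in I.\tag{4}$$

**3. Two bounds on the correlation matrix.** The first bound takes the place of the localization theory.

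LEMMA 1. *We have $\|R\|\le K$.*

PROOF. Given real numbers $u=(u_{lm})_{l<BL,\,|m|\le l}$, consider the harmonic polynomial

$$\Phi(rx)=\sum_{l,m}u_{lm}r^lY_{lm}(x),\qquad r\ge0,\ x\in\mathbb S^2.$$

Put $\eta=\varepsilon/L$. By (2), the open balls of $\mathbb R^3$ with centers $\xi_k$ and radius $\eta$ are disjoint, and they lie in the shell $1-\eta<r<1+\eta$. By the mean value property and Jensen's inequality, $\Phi(\xi_k)^2$ is at most the average of $\Phi^2$ over the $k$th ball. Therefore

$$\frac{4\pi\eta^3}3\sum_k\Phi(\xi_k)^2\le\int_{1-\eta}^{1+\eta}\sum_{l,m}u_{lm}^2r^{2l+2}\,dr\le2\eta(1+\eta)^{2BL+2}|u|^2\le K\eta|u|^2.$$

This says that the matrix $\mathsf Y=(Y_{lm}(\xi_k))$, with rows indexed by $k$, satisfies $\|\mathsf Y\|^2\le KL^2$. By (1),

$$R=\mathsf Y\operatorname{diag}\Big(\frac{4\pi p_l}{2l+1}\Big)\mathsf Y^\top,$$

and by (4) the diagonal factor has norm at most $KL^{-2}$. □

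The second bound shows that the nonlinear terms of our statistics cannot degenerate. It is trivial for even $q$. To cover odd $q$ we use the formula of Adams (1878),

$$P_{l_1}P_{l_2}=\sum_{l_3}\frac{2l_3+1}{2s+1}\,\frac{A_{s-l_1}A_{s-l_2}A_{s-l_3}}{A_s}\,P_{l_3},\qquad A_i=4^{-i}\binom{2i}i.\tag{5}$$

The sum runs over those $l_3$ with $|l_1-l_2|\le l_3\le l_1+l_2$ for which $s=(l_1+l_2+l_3)/2$ is an integer. Since $A_{i+1}/A_i=(2i+1)/(2i+2)$, the sequence $A_i$ decreases and $iA_i^2$ increases. In particular $A_i^2\ge1/(4i)$ for $i\ge1$.

LEMMA 2. *For each fixed $q\ge2$, we have $\sum_{k,k'}(R_{kk'})^q\ge cn$.*

PROOF. For polynomials $f,g$, write $f\succeq g$ if all Legendre coefficients of $f-g$ are nonnegative. By (5), such inequalities between polynomials $\succeq0$ can be multiplied. Let

$$D=\frac1{\#I}\sum_{l\in I}P_l.$$

Then $D(1)=1$, and $\rho\succeq cD$ by (4).

Any $l_1,l_2,l_3\in I\subset[L,2L]$ satisfy the triangle inequalities. If their sum is even, then $s\le3L$, and the coefficient in (5) is at least $A_s^2/3\ge1/(36L)$. Given $l_1$ and $l_3$, the sum is even for at least a third of the $l_2\in I$. So for each $l_3\in I$ the coefficient of $P_{l_3}$ in $D^2$ is at least $1/(108L)$, which gives $D^2\succeq cD$. Iterating, we get $D^q\succeq cD^2$, and hence $\rho^q\succeq cD^2$.

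By (1), $\sum_{k,k'}P_l(\langle\xi_k,\xi_{k'}\rangle)$ is a sum of squares for every $l$. It follows that

$$\sum_{k,k'}\rho(\langle\xi_k,\xi_{k'}\rangle)^q\ge c\sum_{k,k'}D(\langle\xi_k,\xi_{k'}\rangle)^2\ge cnD(1)^2=cn.\qquad\square$$

**4. The central limit theorem.** Let $H_q$ be the Hermite polynomials, defined by $H_0=1$ and $H_q(x)=xH_{q-1}(x)-H_{q-1}'(x)$. Recall that $H_q'=qH_{q-1}$ and

$$\mathrm E[H_q(X_k)H_{q'}(X_{k'})]=\delta_{qq'}\,q!\,(R_{kk'})^q.\tag{6}$$

Given real numbers $w_{uq}$, the statistics of interest are

$$h_{u,N_j}=\frac1{N_j}\sum_{k=1}^{N_j^2}\sum_{q=1}^Qw_{uq}H_q(\widehat\beta_{j,k}),\qquad u=1,\dots,U.$$

They are centered, and we write $\Omega_j$ for their covariance matrix.

ASSUMPTION 3. *The matrix $\Omega_j$ is invertible for all $j\ge j_0$, for some $j_0$.*

THEOREM 3. *Let Assumptions 1, 2 and 3 hold. Then, as $j\to\infty$,*

$$Z_j:=\Omega_j^{-1/2}(h_{1,N_j},\dots,h_{U,N_j})^\top\ \xrightarrow{\ \mathcal D\ }\ N(0,I_U).$$

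PROOF. Fix a unit vector $\theta\in\mathbb R^U$. By the Cramér–Wold device, it suffices to show that $F=\langle\theta,Z_j\rangle$ converges in law to $N(0,1)$. We have

$$F=\sum_{k=1}^nf(X_k),\qquad f=\sum_{q=1}^Q\gamma_qH_q,$$

with coefficients $\gamma_q$ depending on $j$. By (6),

$$1=\mathrm EF^2=\sum_{q=1}^Qq!\,\gamma_q^2\sum_{k,k'}(R_{kk'})^q.$$

Each of the $Q$ terms is nonnegative, and hence at most 1. With $\mathbf 1=(1,\dots,1)^\top$, the first is $\gamma_1^2\langle\mathbf 1,R\mathbf 1\rangle$. Since $|R\mathbf 1|^2\le\|R\|\langle\mathbf 1,R\mathbf 1\rangle$, Lemmas 1 and 2 give

$$|\gamma_1R\mathbf 1|\le K,\qquad\qquad|\gamma_q|\le K/\sqrt n\quad\text{for }q\ge2.\tag{7}$$

*Integration by parts.* Let $g=\sum_q\gamma_qH_{q-1}$, so that $f(x)=xg(x)-g'(x)$. Let $\varphi(x)$ be either $x$ or $e^{itx}$. Apply Gaussian integration by parts, recalled in Lemma 4(a) below, to $\mathrm E[X_k\,g(X_k)\varphi(F)]$. As $R_{kk}=1$, this gives

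$$\mathrm E[f(X_k)\varphi(F)]=\sum_{k'}R_{kk'}\,\mathrm E[g(X_k)f'(X_{k'})\varphi'(F)].$$

Summing over $k$, with functions acting on $X$ coordinatewise, we obtain

$$\mathrm E[F\varphi(F)]=\mathrm E[\Gamma\varphi'(F)],\qquad\Gamma:=\langle g(X),Rf'(X)\rangle.$$

The choice $\varphi(x)=x$ shows that $\mathrm E\Gamma=1$. The choice $\varphi(x)=e^{itx}$ shows that $\chi(t)=\mathrm Ee^{itF}$ satisfies

$$|\chi'(t)+t\chi(t)|=\big|t\,\mathrm E[(1-\Gamma)e^{itF}]\big|\le|t|\sqrt{\operatorname{Var}\Gamma}.$$

Integrating the derivative of $e^{t^2/2}\chi(t)$ from $0$ to $t$ yields

$$|\chi(t)-e^{-t^2/2}|\le\sqrt{\operatorname{Var}\Gamma}.\tag{8}$$

*The variance of $\Gamma$.* Regarded as a polynomial in $X$, $\Gamma$ has partial derivatives

$$\partial_k\Gamma=g'(X_k)\,\big(Rf'(X)\big)_k+f''(X_k)\,\big(Rg(X)\big)_k.$$

Put $V=\max_k(1+|X_k|)^Q$. The four polynomials $g-\gamma_1$, $f'-\gamma_1$, $g'$ and $f''$ involve only $\gamma_2,\dots,\gamma_Q$. By (7), each is bounded in absolute value by $KV/\sqrt n$ at every $X_k$. Lemma 1 and (7) then give

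$$|Rg(X)|\le|\gamma_1R\mathbf 1|+\|R\|\,|g(X)-\gamma_1\mathbf 1|\le KV,$$

and likewise $|Rf'(X)|\le KV$. Hence $|\nabla\Gamma|\le KV^2/\sqrt n$. Moreover $\mathrm EV^8\le\sum_k\mathrm E(1+|X_k|)^{8Q}\le Kn$. By the Poincaré inequality, Lemma 4(b),

$$\operatorname{Var}\Gamma\le\|R\|\,\mathrm E|\nabla\Gamma|^2\le\frac Kn\,\mathrm EV^4\le\frac Kn\sqrt{\mathrm EV^8}\le\frac K{\sqrt n}\longrightarrow0.$$

In view of (8), the theorem is proved. □

For completeness we include the standard proofs of the two Gaussian facts just used.

LEMMA 4. *Let $X\sim N(0,R)$ in $\mathbb R^n$, with $R$ possibly singular.*

(a) *If $G$ is smooth and $G,\nabla G$ grow at most polynomially, then $\mathrm E[X_kG(X)]=\sum_{k'}R_{kk'}\mathrm E[\partial_{k'}G(X)]$.*

(b) *If $G$ is a real polynomial, then $\operatorname{Var}G(X)\le\|R\|\,\mathrm E|\nabla G(X)|^2$.*

PROOF. Write $X=R^{1/2}\zeta$ with $\zeta$ standard Gaussian. The chain rule reduces both claims to the case $R=I_n$. Then (a) is integration by parts against $e^{-x_k^2/2}$. For (b), expand $G(x)=\sum_\nu v_\nu\prod_kH_{\nu_k}(x_k)$ over multi-indices $\nu$. Orthogonality and $H_q'=qH_{q-1}$ give

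$$\operatorname{Var}G(X)=\sum_{\nu\ne0}\nu!\,v_\nu^2\le\sum_\nu(\nu_1+\dots+\nu_n)\,\nu!\,v_\nu^2=\mathrm E|\nabla G(X)|^2.\qquad\square$$

REMARK 5. The proof in BKMP bounds the cumulants before normalization by $\Omega_j^{-1/2}$. It therefore uses Assumption 3 in the stronger form $\sup_{j\ge j_0}\|\Omega_j^{-1}\|<\infty$. Under that condition $|\gamma_q|\le K/\sqrt n$ is immediate, so Lemma 2 and formula (5) can be omitted altogether. They serve only to obtain the theorem under invertibility alone, as it is stated.

REMARK 6. Theorem 3 applies in cases where asymptotic uncorrelation fails. Take $C_l=(2+(-1)^l)\,l^{-\alpha}$. By Riemann sums, the total mass of $(p_l)$ on the even integers tends to $3/4$. Hence the correlation between antipodal nodes, $\rho(-1)=\sum_l(-1)^lp_l$, tends to $1/2$.

REMARK 7. The cubature property was not used. The theorem thus holds for any subsets of the nodes whose cardinalities tend to infinity. Conversely, separation can be dropped from (2) if the cubature is exact up to degree $[2BL]$ and $\lambda_{j,k}\ge cL^{-2}$. In that case the key estimate of Lemma 1 is simply

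$$\sum_k\Phi(\xi_k)^2\le KL^2\sum_k\lambda_{j,k}\Phi(\xi_k)^2=KL^2|u|^2.$$

**5. The functional central limit theorem.** Theorem 7 of BKMP now follows without further moment estimates. Define

$$W_J(r)=\sqrt{\frac2J}\sum_{\substack{j_0\le j\le Jr\\ j\text{ even}}}Z_j,\qquad0\le r\le1.$$

The factor $\sqrt2$ does not appear in BKMP. It is needed for a standard limit, because only every second level is summed.

THEOREM 8. *Let Assumptions 1, 2 and 3 hold. Then, as $J\to\infty$, $W_J$ converges weakly in the Skorohod space $D([0,1],\mathbb R^U)$ to a standard $U$-dimensional Brownian motion.*

PROOF. By (3), $Z_j$ depends only on the $a_{lm}$ with $B^{j-1}<l<B^{j+1}$. The vectors $Z_j$ with $j$ even are therefore independent. They are centered and have covariance $I_U$.

By Theorem 3, $|Z_j|^2$ converges in law to a $\chi_U^2$ variable, and all these variables have mean $U$. Nonnegative variables that converge in law, and whose means converge to the finite mean of the limit, are uniformly integrable [Billingsley (1999), Theorem 3.6]. Thus Lindeberg's condition holds: for every $\tau>0$,

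$$\frac1J\sum_{j_0\le j\le J}\mathrm E\big[|Z_j|^2\,1_{\{|Z_j|>\tau\sqrt J\}}\big]\longrightarrow0.$$

Lindeberg's theorem and the independence of the increments give convergence of the finite-dimensional distributions. Donsker's theorem holds for independent centered real variables of unit variance that satisfy Lindeberg's condition [Prokhorov (1956)]. So each coordinate of $W_J$ converges weakly to a continuous process, and $(W_J)$ is tight. □
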